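# Energy Propagation in Deep Convolutional Neural Networks with Arbitrary Non-Linearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For scattering networks built on the modulus, much is known about how fast the feature maps lose their energy and whether this energy reaches the feature vector. Wiatowski, Grohs, and Bölcskei asked what happens for the non-linearities used in practice. We answer this question for all non-expansive non-linearities, in networks whose filters are arbitrary and may mix channels, subject only to a frame bound and a low-pass output. For inputs in $H^s(\mathbb R^d)$, the worst-case energy at depth $N$ obeys one of three laws: it decays exponentially, it is of exact order $N^{-2\min\{s,1\}/d}$, or it does not decay. Two elementary constants of the non-linearity decide which law applies. The ReLU, leaky ReLU, softplus, and max-pooling all follow the polynomial law, and band-limited inputs do not improve the exponent beyond $2/d$. We also give necessary and sufficient conditions for energy decay on every input and for energy conservation. Among scalar non-linearities, only the modulus and its negative guarantee conservation. ReLU networks nevertheless have a trivial null-set, whereas tanh and sigmoid networks need not.

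## I. Introduction

Deep convolutional neural networks (DCNNs) extract features by alternating filters with a pointwise non-linearity. The rate at which the energy of the feature maps decays tells us how many layers are worth computing. It matters equally whether this energy arrives in the feature vector, because then no non-zero signal is invisible to the classifier that follows.

Both questions have been studied for the scattering networks of [1], [2], in which the non-linearity is the modulus and channels are never recombined. Mallat proved energy conservation for certain wavelets [1]. Exponential decay was obtained for one-dimensional wavelets [3], [4] and for time-frequency filters [3], [5], and polynomial decay for general analytic high-pass filters [3]. Without smoothness of the input, decay can be arbitrarily slow [6]. Recently, Getter [7] proved conservation and polynomial decay for every Parseval filter bank whose low-pass filter does not vanish at the origin. Exponential decay on discrete domains is treated in [8].

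Networks used in practice mix their channels and rarely employ the modulus. The authors of [3, Section IV] observed that the rectified linear unit (ReLU), the hyperbolic tangent, and the sigmoid do not demodulate as the modulus does. They left open whether these non-linearities yield energy decay and conservation at all.

*Contributions.* Our first result determines, for every non-expansive non-linearity $\rho$, which decay can be guaranteed over all filters. There are three cases. If $\rho$ shrinks all vectors by a fixed factor, the decay is exponential. If it preserves the distance between some pair $z,-z$, or does so in the limit, there is no uniform decay. In every other case, the worst-case energy on $H^s(\mathbb R^d)$ is of exact order $N^{-2\min\{s,1\}/d}$. Thus the exponent does not depend on the shape of $\rho$. The matching lower bound is the hardest part of the paper. It requires a ReLU network that moves a fixed share of the gradient energy of a band-limited signal to arbitrarily high frequencies, although the ReLU discards gradient energy wherever it clips.

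Our second result characterizes the non-linearities that guarantee energy decay on every input, and those that guarantee energy conservation. It also settles the null-set question for the standard non-linearities. Finally, we deduce how many layers are needed to reach a prescribed accuracy.

*Notation.* We write $|\cdot|$ for Euclidean and $\ell^2$ norms, $\|\cdot\|$ for the $L^2$ norm of a scalar- or vector-valued function, and $B_r$ for the open ball of radius $r$ about the origin. We set $\widehat f(\omega)=\int f(x)e^{-2\pi i\langle x,\omega\rangle}dx$, $\|f\|_{H^s}^2=\int(1+|\omega|^2)^s|\widehat f|^2d\omega$, $T_hf=f(\cdot-h)$, and $t_+=\max\{t,0\}$. Given $\delta>0$, $P$ is the ideal low-pass filter with pass band $B_\delta$, and $P^\perp=\mathrm{Id}-P$. The leaky ReLU is
$$\sigma_\alpha(t)=\max\{t,\alpha t\},\qquad -1\le\alpha\le1 .$$
Positive constants $c,C$ may change from line to line and never depend on $N$. Those written $c_d,C_d$ depend only on $d$. The symbol $\asymp$ denotes two-sided bounds with constants independent of $N$.

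## II. DCNN-based feature extractors

A *non-linearity* is a map $\rho:\mathbb R^m\to\mathbb R^{m'}$ with $\rho(0)=0$ and $|\rho(z)-\rho(z')|\le|z-z'|$. Layer $n$ has a countable set $Q_n$ of channels. Starting from a real or complex input $u_0=f\in L^2(\mathbb R^d)$, the network computes
$$v_n=K_nu_{n-1},\qquad u_{n,q}(x)=\rho\big(v_{n,q}(x)\big),\quad q\in Q_n. \tag{1}$$
Here $K_n$ is any bounded real-linear operator that commutes with translations, that is, a matrix of filters. The $u_{n,q}$ are the feature maps.

A second such operator $X_{n+1}$ generates the features of layer $n$. Usually it convolves each channel with a low-pass filter $\chi_{n+1}$. The feature vector is $\Phi(f)=(X_{n+1}u_n)_{n\ge0}$, with $|||\Phi(f)|||^2=\sum_n\|X_{n+1}u_n\|^2$. We require the frame bound
$$\|K_nu\|^2+\|X_nu\|^2\le\|u\|^2\quad\text{for all }u, \tag{2}$$
and call the network *Parseval* if equality always holds.

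The scattering networks of [1], [3] are the special case $\mathbb R^m=\mathbb C$ and $(K_nu)_{(q,\lambda)}=u_q*g_\lambda$. Taking $m>1$ also covers max-pooling over channels or shifts. We do not treat sub-sampling.

By (2), the maps $f\mapsto v_n$, $f\mapsto u_n$, and $f\mapsto\Phi(f)$ are non-expansive. They also commute with translations. Any network can be completed to a Parseval network without changing its existing feature maps. To do so, append the output of $(\mathrm{Id}-K_n^*K_n-X_n^*X_n)^{1/2}$ as further channels, and extend $K_{n+1}$ by zero and $X_{n+1}$ by $P$ on these channels.

## III. Energy decay and trivial null-set

The energy in layer $N$ is $W_N(f)=\|u_N\|^2$. It is non-increasing in $N$, and
$$\sum_{n=0}^{N-1}\|X_{n+1}u_n\|^2+W_N(f)\le\|f\|^2. \tag{3}$$
Equality holds if the network is Parseval and $|\rho(z)|=|z|$ for all $z$. Following [3], we say that a network *conserves energy* if $|||\Phi(f)|||^2\ge A\|f\|^2$ for some $A>0$ and all $f$. This implies that the null-set $\{f:\Phi(f)=0\}$ is trivial.

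For the modulus and general Parseval scattering filters, the best published bound is
$$W_N(f)=\mathcal O\big(N^{-2\min\{s,1\}/d}\big),\qquad f\in H^s(\mathbb R^d), \tag{4}$$
due to Getter [7]. Its proof uses the non-negativity of the feature maps. Non-negativity is not the right criterion in general, as the feature maps of a leaky ReLU take both signs. We shall see that the relevant quantities are
$$\nu=\sup_{z\ne0}\frac{|\rho(z)|}{|z|},\qquad \kappa(r)=\sup_{0<|z|\le r}\frac{|\rho(z)-\rho(-z)|}{2|z|},$$
together with the limits $\kappa_0$ and $\kappa_\infty$ of $\kappa(r)$ as $r\to0$ and $r\to\infty$. They satisfy
$$0\le\kappa_0\le\kappa_\infty\le\nu\le1 .$$
Roughly, $\nu=1$ means that $\rho$ is isometric on a ray from the origin, and $\kappa_\infty=1$ means that it is isometric on a line through the origin.

## IV. Main results

Apart from (2), we impose one condition on the filters.

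**Assumption 1.** There are $\delta>0$ and $\beta\in(0,1]$ such that $\|X_nu\|^2\ge\beta\|Pu\|^2$ for all $n$ and $u$.

For output-generating filters $\chi_n$, this says that $|\widehat{\chi_n}|^2\ge\beta$ on $B_\delta$. No analyticity, spectral gap, or multi-scale structure is required of $K_n$.

From now on we fix $\delta$ and $\beta$, and every network satisfies (2) and Assumption 1. The worst-case energy for the non-linearity $\rho$ is
$$\mathcal W_N(s)=\sup\frac{W_N(f)}{\|f\|_{H^s}^2},$$
where the supremum runs over all networks and all real $f\in H^s(\mathbb R^d)\setminus\{0\}$. By completion, it is unchanged if we admit only Parseval networks.

**Theorem 1.** *Let $\rho$ be a non-linearity and let $s>0$. Exactly one of the following holds.*

*i) $\nu<1$, and $\mathcal W_N(s)\le\nu^{2N}$.*

*ii) $\kappa_\infty<\nu=1$, and*
$$\mathcal W_N(s)\asymp N^{-2\min\{s,1\}/d}. \tag{5}$$
*For $s\ge1$, the lower bound already holds on the multiples of one band-limited Schwartz function.*

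*iii) $\kappa_\infty=1$, and $(1+\delta^2)^{-s}\le\mathcal W_N(s)\le1$ for all $N$.*

*Proof.* See Appendix C. It rests on a general upper bound (Appendix A), a reduction to the leaky ReLU (Appendix B), and a construction for band-limited inputs (Appendix D). ∎

The exponent in (5) comes from a simple picture. A positive spike of width $1/R$ passes through a ReLU unchanged and loses a fraction of order $R^{-d}$ of its energy to each low-pass filter. It therefore survives about $R^d$ layers. A spike of unit $H^s$ norm has energy of order $R^{-2s}$, which suggests the rate $N^{-2s/d}$. The upper bound says that nothing survives longer. The lower bound for $s>1$ says that a network can itself build such a spike, with energy of order $R^{-2}$, from a band-limited input.

The next result concerns individual inputs and the feature vector.

**Theorem 2.** *Let $\rho$ be a non-linearity.*

*i) We have $W_N(f)\to0$ for every network and every $f\in L^2(\mathbb R^d)$ if and only if $\kappa_0<1$. In that case (4) holds. If $\kappa_0=1$, then for every real $f$ with $Pf=0$ and every $\varepsilon>0$ there is a Parseval network with $W_N(f)\ge(1-\varepsilon)\|f\|^2$ for all $N$.*

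*ii) Every Parseval network conserves energy if and only if $\kappa_0<1$ and $|\rho(z)|=|z|$ for all $z$. In that case $|||\Phi(f)|||=\|f\|$. For $m=m'=1$, the only such maps are $\rho(t)=\pm|t|$.*

*iii) Suppose that $Z=0$ is the only square-integrable random vector with $\mathbb EZ=0$ and $\mathbb E\rho(Z)=0$. Then every Parseval network has a trivial null-set. If, on the other hand, $\rho$ is odd, then some Parseval network has a non-trivial null-set.*

*Proof.* See Appendix E. ∎

Table I lists the consequences for common non-linearities.

| Non-linearity | $\nu$ | $\kappa_0=\kappa_\infty$ | Worst-case decay | Conservation | Trivial null-set |
|---|---|---|---|---|---|
| modulus | $1$ | $0$ | (5) | yes | yes |
| concatenated ReLU $(t_+,(-t)_+)$ [9] | $1$ | $1/\sqrt2$ | (5) | yes | yes |
| (leaky) ReLU $\sigma_\alpha$, $0\le\alpha<1$ | $1$ | $(1+\alpha)/2$ | (5) | no | yes |
| softplus $\log\frac{1+e^t}{2}$ | $1$ | $1/2$ | (5) | no | yes |
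| max-pooling $\max\{0,z_1,\dots,z_m\}$ | $1$ | $1/2$ | (5) | no | yes |
| sigmoid $\frac1{1+e^{-t}}-\frac12$ | $1/4$ | $1/4$ | exponential | no | no |
| $\tanh$ | $1$ | $1$ | none | no | no |
| ELU $t_+-(1-e^t)_+$ | $1$ | $1$ | none | no | yes |

*Table I. "Yes" means that the property holds for every Parseval network.*

For each "yes" in the last column, some function $\langle a,\rho(z)\rangle-\langle b,z\rangle$ is non-negative and vanishes only inside a closed orthant. A mean-zero random vector in an orthant is zero, so the hypothesis of Theorem 2 iii) holds.

**Remark 1.** The failure of decay for $\tanh$ does not require unusual filters. Take a Parseval scattering network, with $\tanh$ applied to real and imaginary parts. Let $\widehat f\in L^1$ be supported where $\widehat\chi=0$ and $\sup_\lambda|\widehat{g_\lambda}|\le\theta<1$, for instance inside the overlap of two Meyer wavelets. The linear iterates $\ell_n=K_n\cdots K_1f$ have norm $\|f\|$, and each of their channels is bounded by $\theta^n\|\widehat f\|_{L^1}$. Since $|\tanh t-t|\le|t|^3/3$,
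$$\|u_n-\ell_n\|\le\|u_{n-1}-\ell_{n-1}\|+\tfrac13\theta^{2n}\|\widehat f\|_{L^1}^2\|f\| .$$
Hence $W_N(\varepsilon f)/\|\varepsilon f\|^2\to1$ as $\varepsilon\to0$, uniformly in $N$.

*Relation to* [3]: Theorems 1 and 2 answer the question raised there. The networks of [3], normalized to upper frame bound one and with lower frame bounds bounded away from zero, satisfy Assumption 1. In them, the ReLU and the sigmoid give energy decay, while $\tanh$ can fail to do so by Remark 1. None of the three guarantees conservation in our class of networks, but the concatenated ReLU does.

*Relation to* [7]: Bound (4) for the modulus is Getter's. His correlation estimate and the Nash-type iteration [16] that follows it are Steps 2 and 3 of Appendix A. For non-negative non-linearities such as the ReLU, they give the upper bound with little change. Our new ingredient for the upper bound is Lemma 1, which replaces non-negativity by a condition that is also necessary.

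Getter also constructs a band-limited input with subexponential decay under the modulus. Like his example, ours starts from the harmonics of $|\cos|$ and later aligns phases. Our lower bounds use channel mixing and layer-dependent filters, and we make no claim about optimal rates for scattering networks with one fixed filter bank.

*Relation to* [10]–[13]: ReLU networks with contractive weights cannot represent the absolute value [10]. They can approximate it through many small rotations [11, Appendix A]; see also [12]. Lemma 4 uses a leaky version of these rotations together with Telgarsky's sawtooth iteration [13]. These constructions need biases, and our worst-case networks have none and remove the mean in every layer. Lemma 5 supplies the missing biases from the signal itself.

## V. Number of layers needed

We call $f$ *$L$-band-limited* if $\widehat f$ is supported in the closure of $B_L$.

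**Corollary 1.** *Let $\kappa_\infty<1$, let $f$ be $L$-band-limited, and let $\varepsilon\in(0,1)$. Then $W_N(f)\le\varepsilon\|f\|^2$ whenever*
$$N\ge\frac{C_d\,m^2}{\beta(1-\kappa_\infty)^2}\Big(\frac{1+L^2/\delta^2}{\varepsilon}\Big)^{d/2}.$$
*If the network is Parseval and $|\rho(z)|=|z|$ for all $z$, then the features of layers $0,\dots,N-1$ carry at least $(1-\varepsilon)\|f\|^2$. If $\nu=1$ and $L\ge(2\sqrt d+1)\delta$, the order $\varepsilon^{-d/2}$ cannot be lowered.*

For images and the ReLU, the worst-case depth is thus of order $1/\varepsilon$. Although the ReLU does not guarantee conservation on $L^2(\mathbb R^d)$, it does so on band-limited signals.

**Corollary 2.** *Consider a Parseval network with $\rho=\sigma_\alpha$, $\alpha<1$. For $L\ge\delta$ and $L$-band-limited $f$,*
$$\|X_1f\|^2+\|X_2u_1\|^2\ge c_d\,\beta(1-\alpha)^2(\delta/L)^d\,\|f\|^2 .$$

Both corollaries are proved in Appendix F.

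## Appendix A. The upper bound

Fix an even Schwartz function $\phi_1\ge0$ with $\phi_1(0)>0$, $\int\phi_1=1$, and $\operatorname{supp}\widehat{\phi_1}\subset B_1$. A suitable square of a band-limited function will do. Put $\phi(x)=\delta^d\phi_1(\delta x)$. Then $\|\phi*u\|\le\|Pu\|$. Being real analytic, $\phi$ is positive almost everywhere, so $\phi*\phi\ge c_d\delta^d$ on $B_{1/\delta}$.

**Proposition 1.** *Let $f\ne0$ and $\kappa(\|\phi\|\|f\|)\le\kappa<1$. Put $\gamma=\beta(1-\kappa)^2/m^2$. For every network and every $N\ge1$,*
$$W_N(f)\le C_d\int|\widehat f(\omega)|^2\min\Big\{1,\frac{1+|\omega|^2/\delta^2}{(\gamma N)^{2/d}}\Big\}\,d\omega. \tag{6}$$

*Proof.* Write $W_n=W_n(f)$ and $w_n=(|v_{n,q}|)_{q\in Q_n}$.

*Step 1: the energy lost controls the local means of $w_n$.* The operator $K_n$ commutes with convolution by $\phi$. So (2) and Assumption 1 give
$$\|\phi*v_n\|^2\le\|\phi*u_{n-1}\|^2\le\frac{W_{n-1}-\|v_n\|^2}{\beta},\qquad \|\phi*u_n\|^2\le\frac{W_n-W_{n+1}}{\beta}.$$
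Fix $x$ and $q$, let $Y$ have density $\phi$, and put $Z=v_{n,q}(x-Y)$. Then $\mathbb E|Z|\le\|\phi\|\|f\|$ by Cauchy–Schwarz. Apply Lemma 1 below, integrate over $x$, and sum over $q$. This yields
$$\|\phi*w_n\|^2\le\frac{64m^2}{(1-\kappa)^2}\Big(\|\phi*v_n\|^2+\|\phi*u_n\|^2+\|v_n\|^2-W_n\Big)\le\frac{64}{\gamma}(W_{n-1}-W_{n+1}). \tag{7}$$

*Step 2: the local means cannot be small.* If $w$ has non-negative components, then $\langle T_hw,w\rangle\ge0$ for all $h$. Hence, for $r\le1/\delta$,
$$\|\phi*w\|^2=\int(\phi*\phi)(h)\langle T_hw,w\rangle\,dh\ge c_d(\delta r)^d\Big(\|w\|^2-\tfrac12\sup_{|h|\le r}\|T_hw-w\|^2\Big). \tag{8}$$
We have $\|w_n\|^2\ge W_n$ and $\|T_hw_n-w_n\|\le\|T_hv_n-v_n\|\le\|T_hf-f\|$. For $|h|\le r$,
$$\tfrac12\|T_hf-f\|^2\le\mathcal E(r):=2\pi^2\int|\widehat f|^2\min\{1,r^2(\delta^2+|\omega|^2)\}\,d\omega .$$
Combining (7) and (8), we obtain
$$W_{n-1}-W_{n+1}\ge c_d\,\gamma\,(\delta r)^d\,\big(W_n-\mathcal E(r)\big),\qquad r\le1/\delta. \tag{9}$$

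*Step 3: iteration.* For $N=1$ the claim is trivial because $\gamma\le1$, so let $N\ge2$. Put $r_N=\delta^{-1}(\gamma N)^{-1/d}$ and $y_n=W_n/(2\mathcal E(r_N))$. We must show that $y_N\le C_d$, and may assume $y_N\ge1$.

For $n\le N$, take $r=y_n^{1/2}r_N$. Then $\mathcal E(r)\le y_n\mathcal E(r_N)=W_n/2$. This forces $\delta r<1$, since otherwise $\mathcal E(r)=2\pi^2\|f\|^2$. In particular $y_n^{d/2}<\gamma N\le N$. For $1\le n\le N-1$, inequality (9) now gives
$$y_{n-1}\ge y_{n+1}(1+x),\qquad x=c_d\,y_{n+1}^{d/2}/N,$$
where we may take $c_d\le1$, so that $x\le1$. Since $1-(1+x)^{-d/2}\ge x/4$ on $[0,1]$,
$$y_{n+1}^{-d/2}-y_{n-1}^{-d/2}\ge\frac{c_d}{4N}.$$
Summing over $n=N-1,N-3,\dots$ gives $y_N^{-d/2}\ge c_d/12$. ∎

The following lemma completes Step 1.

**Lemma 1.** *Let $Z$ be a square-integrable random vector in $\mathbb R^m$ with $\mathbb E|Z|\le r$, and let $\kappa(r)\le\kappa<1$. Then*
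$$\mathbb E|Z|\le\frac{8m\,\epsilon}{1-\kappa},\qquad\text{where}\quad \epsilon^2=|\mathbb EZ|^2+|\mathbb E\rho(Z)|^2+\mathbb E\big[|Z|^2-|\rho(Z)|^2\big].$$

*Proof.* Put $\Delta(z,z')=|z-z'|^2-|\rho(z)-\rho(z')|^2\ge0$. For a random vector $Y$ with independent copy $Y'$, let
$$D(Y)=\tfrac12\mathbb E\Delta(Y,Y')=\operatorname{Var}Y-\operatorname{Var}\rho(Y)=\mathbb E\Delta(Y,0)-|\mathbb EY|^2+|\mathbb E\rho(Y)|^2. \tag{10}$$
We use Zarantonello's inequality [15], which follows in one line:
$$|\rho(\mathbb EY)-\mathbb E\rho(Y)|^2=\mathbb E|\rho(\mathbb EY)-\rho(Y)|^2-\operatorname{Var}\rho(Y)\le D(Y). \tag{11}$$

Fix a coordinate $i$. Let $Y_+=Z\mathbb 1_{\{Z_i>0\}}$ and $Y_-=Z-Y_+$, and write $z_\pm=\mathbb EY_\pm$ and $p_\pm=\mathbb E\rho(Y_\pm)$. The first expression in (10) shows that
$$D(Y_\pm)\le D(Z)+\mathbb E\Delta(Z,0)\le2\epsilon^2 .$$
So (11) gives $|\rho(z_\pm)-p_\pm|\le\sqrt2\,\epsilon$. The last expression in (10) and $D(Y_+)\ge0$ give $|z_+|\le|p_+|+\epsilon$. Moreover, $|z_++z_-|=|\mathbb EZ|\le\epsilon$ and $|p_++p_-|=|\mathbb E\rho(Z)|\le\epsilon$. Therefore
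$$|\rho(z_+)-\rho(-z_+)|\ge|p_+-p_-|-(1+2\sqrt2)\epsilon\ge2|z_+|-(4+2\sqrt2)\epsilon .$$
Since $|z_+|\le r$, the left side is at most $2\kappa|z_+|$. Thus $2|z_+|\le7\epsilon/(1-\kappa)$, and
$$\mathbb E|Z_i|=2(z_+)_i-\mathbb EZ_i\le\frac{8\epsilon}{1-\kappa}.$$
Summing over $i$ finishes the proof. ∎

## Appendix B. Reduction to the leaky ReLU

For $\Lambda>0$, let $\mathcal S_\Lambda$ be the set of functions
$$\varsigma(t)=\Lambda^{-1}\langle b,\rho(\Lambda ta)\rangle,\qquad t\in\mathbb R. \tag{12}$$
Here $a\in(\mathbb R^m)^J$ and $b\in(\mathbb R^{m'})^J$ for some finite $J$, we require $|a|,|b|\le1$, and $\rho$ acts on each of the $J$ blocks. These functions are $1$-Lipschitz and vanish at $0$. Let $\mathcal S$ be the closure of $\bigcup_\Lambda\mathcal S_\Lambda$ under locally uniform convergence.

**Lemma 2.**

*a) If $\nu=1$, then $\sigma_\alpha\in\mathcal S$ for some $\alpha\in[-1,2\kappa_\infty-1]$.*

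*b) If $\kappa_\infty=1$, then the identity $\sigma_1$ belongs to $\mathcal S$.*

*c) If $\kappa_0=1$, then $\sigma_1$ belongs to the closure of $\mathcal S_1$.*

*Proof.* Choose $z_i\neq0$ along which the ratio defining $\nu$, $\kappa_\infty$, or $\kappa_0$ tends to $1$, with $z_i\to0$ in case c). Let $b_i$ be the unit vector in the direction of $\rho(z_i)$ in case a), and of $\rho(z_i)-\rho(-z_i)$ otherwise. By Arzelà–Ascoli, we may assume that $\langle b_i,\rho(tz_i)\rangle/|z_i|$ converges locally uniformly to a $1$-Lipschitz function $\pi(t)$ with $\pi(0)=0$.

In case a), $\pi(1)=1$, so $\pi(t)=t$ on $[0,1]$. In the other cases, $\pi(1)-\pi(-1)=2$, so $\pi(t)=t$ on $[-1,1]$. In all cases, $\pi(t)-\pi(-t)\le2\kappa_\infty t$ for $t>0$.

Choose $\Lambda_i$ with $|z_i|/\Lambda_i\to0$, taking $\Lambda_i=1$ in case c). Fix finitely many scales $e_l>0$ and weights $p_l\ge0$ of sum one. For each $l$, let $a$ and $b$ contain $\lfloor p_l\Lambda_i^2/(e_l|z_i|)^2\rfloor$ blocks equal to $e_lz_i/\Lambda_i$ and $e_l|z_i|b_i/\Lambda_i$, respectively. Then $|a|=|b|\le1$, and as $i\to\infty$ the functions (12) converge to $\sum_lp_l\,\pi(e_lt)/e_l$. Passing to limits of Riemann sums, we find that the relevant closure contains
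$$\pi_R(t)=\frac1R\int_R^{2R}e^{x}\pi(e^{-x}t)\,dx\qquad\text{for every }R>0 .$$

We have $\pi_R(t)=t$ for $0\le t\le e^R$. A shift of the integration variable shows that $|\pi_R(-t)/t-\pi_R(-1)|\le2|\log t|/R$ for $t>0$. Finally, $-\pi_R(-1)$ lies in $[-1,2\kappa_\infty-1]$, and it equals $1$ in cases b) and c). Let $R\to\infty$ along a sequence on which $-\pi_R(-1)$ converges to some $\alpha$. Then $\pi_R\to\sigma_\alpha$. ∎

By a *$\sigma_\alpha$-network* we mean a network with non-linearity $\sigma_\alpha$, finitely many channels per layer, and $X_n=P$. For such networks, (2) says that $K_n$ is a contraction with $K_nP=0$.

Given a $\sigma_\alpha$-network and $\varsigma$ as in (12), replace $K_n$ by $aK_nb^{\mathsf T}$. Here $a$ and $b^{\mathsf T}$ act on each channel, and $b^{\mathsf T}$ is omitted for $n=1$. With $X_n=P$, this defines a network with non-linearity $\rho$. On the input $\Lambda f$, its signals $\Lambda^{-1}b^{\mathsf T}u_n$ are the feature maps of the original network with $\sigma_\alpha$ replaced by $\varsigma$.

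If $\varsigma\to\sigma_\alpha$, these signals converge in $L^2$ to the original feature maps, by dominated convergence and induction on $n$. Consequently, if $\sigma_\alpha\in\mathcal S$, then for every $\sigma_\alpha$-network and every real $f\neq0$,
$$\sup_{\rho\text{-networks},\ \Lambda>0}\frac{W_N(\Lambda f)}{\Lambda^2}\ \ge\ W_N^{\sigma_\alpha}(f), \tag{13}$$
where the right side is the energy in that $\sigma_\alpha$-network.

## Appendix C. Proof of Theorem 1

The three cases are exclusive and exhaustive because $\kappa_\infty\le\nu\le1$. In case i), $W_n\le\nu^2W_{n-1}$.

In case iii), apply Lemma 2 b) and (13) to the linear network $K_n=P^\perp$. It satisfies $W_N(f)=\|f\|^2$ whenever $Pf=0$. Concentrating $\widehat f$ near $|\omega|=\delta$ gives the lower bound. The upper bound is trivial.

In case ii), the upper bound follows from (6) with $\kappa=\kappa_\infty$ and the inequality $\min\{1,x\}\le x^{\min\{s,1\}}$. By Lemma 2 a) and (13), it suffices to prove the lower bound for $\sigma_\alpha$-networks with $\alpha<1$. For $s\ge1$, this is Proposition 2 in Appendix D.

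For $s<1$, take $f(x)=R^{d/2}f_0(Rx)$, where $f_0$ is a real Schwartz function with $f_0\ge1$ on $B_1$, and $R=(C_1N)^{1/d}$. For $C_1$ large, Lemma 3 below gives $u_N\ge R^{d/2}/2$ on $B_{1/R}$. Hence $W_N(f)\ge c$, while $\|f\|_{H^s}^2\le CR^{2s}$. ∎

**Lemma 3.** *If $u_0\in L^2(\mathbb R^d)$ is real and $u_{n+1}=\sigma_\alpha(P^\perp u_n)$, then almost everywhere*
$$u_N\ge u_0-\big(N\operatorname{vol}(B_\delta)\big)^{1/2}\|u_0\| .$$

*Proof.* Since $\sigma_\alpha(t)\ge t$, we have $u_{n+1}\ge u_n-Pu_n$. Also $|Pu_n(x)|\le\operatorname{vol}(B_\delta)^{1/2}\|Pu_n\|$, and $\sum_n\|Pu_n\|^2\le\|u_0\|^2$ by (3). Sum over $n<N$ and apply Cauchy–Schwarz. ∎

## Appendix D. Slow decay of a band-limited signal

**Proposition 2.** *Let $-1\le\alpha<1$. There are a real $(2\sqrt d+1)\delta$-band-limited Schwartz function $f$ and $c>0$ such that, for every $N$, some $\sigma_\alpha$-network has $W_N(f)\ge cN^{-2/d}$.*

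The network folds a smooth signal into a sawtooth of frequency about $M$ and amplitude about $1/M$. It then compresses this sawtooth into a spike, which survives about $M^d$ layers.

*Proof.* Write $\sigma=\sigma_\alpha$. After a dilation, we may assume $\delta=1/4$. Let $\mathbb T=\mathbb R/\mathbb Z$.

*Step 1: periodic signals.* Take $f(x)=\phi(x)\prod_i\cos(\pi x_i)$, with $\phi$ as in Appendix A, and let $K_1=P^\perp$. Then $K_1f=f$, and
$$u_1=\frac{1+\alpha}{2}f+\phi\,p,\qquad p(x)=\frac{1-\alpha}{2}\prod_i|\cos(\pi x_i)| .$$
The Fourier coefficients of $|\cos\pi t|$ have modulus $2/(\pi|4k^2-1|)$. Hence
$$|\widehat p(k)|\ge c\prod_i(1+k_i^2)^{-1},\qquad k\in\mathbb Z^d. \tag{14}$$

Let $U$ and $V$ be real vector-valued functions in $L^2(\mathbb T^d)$. Write $V\preceq U$ if $\widehat V(0)=0$ and $|\widehat V(k)|\le|\widehat U(k)|$ for all $k\neq0$. In that case, define a filter $K$ on $\mathbb R^d$ by the multiplier
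$$\widehat V(k)\widehat U(k)^*/|\widehat U(k)|^2\qquad\text{on }k+B_{1/4}\text{ whenever }\widehat U(k)\ne0,$$
and zero elsewhere. This is a real contraction with $KP=0$. Since $\widehat\phi$ is supported in $B_{1/4}$, we have $K(\phi U)=\phi V$ and $\|\phi V\|=\|\phi\|\|V\|$. Since $\phi\ge0$, we also have $\sigma(\phi V)=\phi\,\sigma(V)$.

Such filters annihilate $f$, whose spectrum misses $\mathbb Z^d+B_{1/4}$. Therefore every chain
$$V_1\preceq p,\qquad V_{n+1}\preceq\sigma(V_n) \tag{15}$$
is realized by a $\sigma$-network with input $f$ and $v_{n+1}=\phi V_n$.

*Step 2: folding with biases.* Let $M=2^{J-1}$ with $J\geq1$, and let $\tau(t)=1-2\operatorname{dist}(t,\mathbb Z)$. Lemma 4 below provides an integer $D$, matrices $A_n$ of norm at most one, vectors $b_n$, and functions $z_1,\dots,z_{D+1}$ of $t\in[0,1]$ such that
$$z_1(t)=A_1t+b_1,\qquad z_{n+1}=A_{n+1}\sigma(z_n)+b_{n+1},\qquad |z_n|\le Cn^{-6}, \tag{16}$$
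$$z_{D+1}(t)=h\,\tau(Mt),\qquad \frac1{4M}\le h\le\frac1{2M}. \tag{17}$$
It follows that $|b_n|\le Cn^{-6}$. All constants in this proof are independent of $M$.

Choose smooth functions $\eta_0,\eta_1\ge0$ of $x_1\in\mathbb T$ with disjoint supports, such that $\eta_0=1$ for $|x_1|\le1/8$ and $\int\eta_1=1$. Choose a smooth $\Theta:\mathbb T^d\to[0,1]$ with $\Theta(x)=|x|^2$ on $B_{1/8}$. For a small $\epsilon>0$ to be fixed below, put
$$y_n=\epsilon_n\big(\eta_0\,z_n(\Theta)-\bar z_n\eta_1\big),\qquad \bar z_n=\int_{\mathbb T^d}\eta_0\,z_n(\Theta),\qquad \epsilon_n=\epsilon\sqrt{\frac{n+1}{2n}} .$$
Each $y_n$ has mean zero. Because the supports are disjoint and $\sigma$ is positively homogeneous,
$$\sigma(y_n)=\epsilon_n\big(\eta_0\,\sigma(z_n(\Theta))+\sigma(-\bar z_n)\eta_1\big).$$
Using (16), we get
$$y_{n+1}=\frac{\epsilon_{n+1}}{\epsilon_n}A_{n+1}\sigma(y_n)+e_n,\qquad e_n=\epsilon_{n+1}\Big(b_{n+1}\eta_0-\big(\bar z_{n+1}+A_{n+1}\sigma(-\bar z_n)\big)\eta_1\Big).$$
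The function $e_n$ depends only on $x_1$, and $|\widehat{e_n}(k)|\le C\epsilon\,n^{-6}k_1^{-2}$ for $k=(k_1,0,\dots,0)\ne0$. Since $(\epsilon_{n+1}/\epsilon_n)^2=1-(n+1)^{-2}$, Cauchy–Schwarz gives
$$|\widehat{y_{n+1}}(k)|^2\le|\widehat{\sigma(y_n)}(k)|^2+(n+1)^2|\widehat{e_n}(k)|^2. \tag{18}$$

*Step 3: supplying the biases.* We cover the last term in (18) by auxiliary channels, one for each layer. Lemma 5 below provides real mean-zero functions $G_l$ of $x_1$, $l\ge1$, such that for $k_1\ne0$,
$$c\,l^{-4}k_1^{-2}\le\widehat{G_l}(k_1)\le k_1^{-2},\qquad |\widehat{\sigma(G_l)}(k_1)|\ge\Big(1-\frac1{2l}\Big)\widehat{G_l}(k_1). \tag{19}$$
For a small $c_0>0$ and $1\le n\le D+1$, define
$$V_n=\Big(y_n,\ (\lambda_{l,n}G_l)_{n\le l\le D}\Big),\qquad \lambda_{l,n}=\frac{c_0}{l}\Big(1-\frac1{2l}\Big)^{n-1}.$$

We verify (15). The function $y_1$ is smooth, with each derivative bounded by a constant times $\epsilon$. Together with (14), (19), and $\sum l^{-2}<\infty$, this gives $V_1\preceq p$ for $c_0$ and $\epsilon$ small. Fix such a $c_0$.

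In passing from $n$ to $n+1$, the channels with $l>n$ reproduce themselves, since $\lambda_{l,n+1}\widehat{G_l}\le\lambda_{l,n}|\widehat{\sigma(G_l)}|$. The channel $l=n$ is no longer needed in $V_{n+1}$. As $(1-\frac1{2n})^n\ge\frac12$, it satisfies
$$\lambda_{n,n}|\widehat{\sigma(G_n)}(k_1)|\ge c\,c_0\,n^{-5}k_1^{-2}.$$
For $\epsilon$ small, independently of $n$ and $M$, this exceeds $(n+1)|\widehat{e_n}(k)|$. By (18), $V_{n+1}\preceq\sigma(V_n)$. The chain ends with the scalar function $V_{D+1}=y_{D+1}$. By (17),
$$\|y_{D+1}\|\le C/M,\qquad \|\nabla y_{D+1}\|\le C .$$

*Step 4: compression.* Let $\zeta\ge0$ be a non-zero smooth function supported in $B_{1/8}$. Regard
$$\psi(x)=\|\widehat\zeta\|_{L^1}^{-1}M^{d/2}\zeta(x)\cos(2\pi M|x|^2)$$
as a function on $\mathbb T^d$. The Fourier transform of $e^{\pm2\pi iM|x|^2}$ has constant modulus $(2M)^{-d/2}$, so $|\widehat\psi(k)|\le1$. Hence
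$$w(x)=\int_{\mathbb T^d}y_{D+1}(x+x')\psi(x')\,dx'$$
satisfies $w\preceq y_{D+1}$, and we may end the chain with $w$ instead. We have
$$\|w\|\le C/M,\qquad \sup|\nabla w|\le\|\nabla y_{D+1}\|\,\|\psi\|\le CM^{d/2},$$
$$w(0)=\epsilon_{D+1}\,h\,\|\widehat\zeta\|_{L^1}^{-1}M^{d/2}\int\zeta(x)\,\tau(M|x|^2)\cos(2\pi M|x|^2)\,dx .$$
The image of the measure $\zeta(x)dx$ under $x\mapsto|x|^2$ has an integrable density. By the Riemann–Lebesgue lemma, as $M\to\infty$ the last integral tends to
$$\int\zeta\cdot\int_0^1\tau(t)\cos(2\pi t)\,dt=\frac{2}{\pi^2}\int\zeta>0 .$$
So there are $M_0$ and $c_1>0$ such that, for $M\ge M_0$,
$$\phi w\ge c_1M^{d/2-1}\ \text{ on }B_{c_1/M},\qquad \|\phi w\|\le C/M .$$

Continue the network with $K_n=P^\perp$. Since $P^\perp(\phi w)=\phi w$, Lemma 3 applies with $u_0=\phi w$. Let $M$ be the least power of two with $M\ge M_0$ and $M^d\ge C_1N$, where $C_1$ is large. After $N$ further layers, the feature map is still at least $c_1M^{d/2-1}/2$ on $B_{c_1/M}$. Its energy is thus at least $cM^{-2}\ge cN^{-2/d}$. Since $W_n$ is non-increasing, $W_N(f)$ obeys the same bound. ∎

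**Remark 2.** For the leaky ReLU, one network can be slow at all depths. Run the networks for $M=2^{J-1}$, $J\ge1$, in parallel on the inputs $f/(2J)$. By homogeneity, $W_N(f)\ge cN^{-2/d}(\log N)^{-2}$ for all $N\ge2$.

Two lemmas remain to be proved.

**Lemma 4.** *For each $J\ge1$ there are $D$, $A_n$, $b_n$, and $z_n$ satisfying (16) and (17), with $C$ depending only on $\alpha$.*

*Proof.* Let $S\ge2$ be an integer and $\vartheta=\pi/S$. Consider the map that rotates $(a,b)\in\mathbb R^2$ counterclockwise by $\vartheta$ and then applies $\sigma$ to the second coordinate. It is positively homogeneous and does not increase norms. We iterate it $S$ times.

Starting from $(1,0)$, the second coordinate stays non-negative, so the orbit ends at $(-1,0)$. Starting from $(-1,0)$, write the orbit as $-(a_i,b_i)$. Then
$$a_{i+1}=a_i\cos\vartheta-b_i\sin\vartheta,\qquad b_{i+1}\le\alpha_+\,(a_i\sin\vartheta+b_i\cos\vartheta)_+ .$$
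With $B=1/(1-\alpha_+)$, induction gives $b_i\le B\vartheta$, and hence $a_{i+1}\ge a_i-2B\vartheta^2$. Thus $1-2\pi^2B/S\le a_S\le1$.

Now let $|t|\le H$. Run two copies of the iteration, from $(t,0)/\sqrt2$ and from $(-t,0)/\sqrt2$, and output $-1/\sqrt2$ times the sum of their first coordinates. The output is $\mu|t|$, where
$$\mu=\frac{1+a_S}{2}\in\big[1-\pi^2B/S,\ 1\big].$$
The first coordinates pass unchanged through $\sigma$ if we add $H$ before it and subtract $H$ after it. So this computation consists of $S$ layers of the form (16), with contractive weights and pre-activations bounded by $3H$.

Compose $J$ such blocks, merging adjacent affine maps. Block $j$ uses $S=S_0j^2$ with $S_0=\lceil4\pi^2B\rceil$. It maps $t\in[0,h_{j-1}]$ to $\mu_j|t-h_{j-1}/2|\in[0,h_j]$, where $h_0=1$ and $h_j=\mu_jh_{j-1}/2$. Since $\prod_j\mu_j\ge1-\sum_j1/(4j^2)\ge\frac12$, we have $2^{-j-1}\le h_j\le2^{-j}$.

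On $[0,1]$, we have $|2t-1|=\tau(t)$, and $|2\tau(t)-1|=\tau(2t)$ for all $t$. So the final output is $h_J\,\tau(2^{J-1}t)$, which is (17). A layer $n$ in block $j$ satisfies $n\le S_0j^3$ and $|z_n|\le3\cdot2^{-j}\le Cn^{-6}$. The final output obeys the same bound. ∎

**Lemma 5.** *There are real mean-zero functions $G_l$ on $\mathbb T$, $l\geq1$, that satisfy (19).*

*Proof.* Let $\xi=100l^2$, and define $G=G_l$ by
$$G(t)=\frac{\cosh(\xi(t-\frac12))}{2\xi\sinh(\xi/2)}-\frac1{\xi^2},\qquad 0\le t\le1 .$$
On $\mathbb T$ we have $(\xi^2-\partial^2)G=\delta_0-1$, where $\delta_t$ denotes the point mass at $t$. So $G$ has mean zero, and $\widehat G(k)=(\xi^2+4\pi^2k^2)^{-1}$ for $k\ne0$. This gives the first part of (19).

The function $G$ is positive exactly on an interval $I=(-a,a)$, where $\cosh(\xi(\frac12-a))=2\sinh(\xi/2)/\xi$. This equation implies $a\le\log(2\xi)/\xi$ and $|G'(a)|\le1/\xi$. Moreover,
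$$(\xi^2-\partial^2)G_+=\delta_0-\mathbb 1_I-|G'(a)|(\delta_a+\delta_{-a}).$$
Since $\sigma(G)=\alpha G+(1-\alpha)G_+$ and $1-\alpha\le2$, we obtain, for $k\ne0$,
$$\frac{|\widehat{\sigma(G)}(k)|}{\widehat G(k)}\ge1-2\big(2a+2|G'(a)|\big)\ge1-\frac{4(1+\log(2\xi))}{\xi}\ge1-\frac1{2l}.\qquad∎$$

## Appendix E. Proof of Theorem 2

*Statement i).* Let $\kappa_0<1$, and choose $r_0$ with $\kappa(r_0)<1$. For $|z|>r_0$, comparison with $r_0z/|z|$ gives
$$|\rho(z)-\rho(-z)|\le2\kappa(r_0)r_0+2(|z|-r_0).$$
Hence $\kappa(r)\le1-(1-\kappa(r_0))r_0/r<1$ for all $r\ge r_0$. Proposition 1 therefore applies to every $f\neq0$. It gives (4), and $W_N(f)\to0$ by dominated convergence.

Let $\kappa_0=1$, and let $f\neq0$ be real with $Pf=0$. We may assume $\varepsilon<1$. By Lemma 2 c) and dominated convergence, there are functions $\varsigma_n(t)=\langle b_n,\rho(ta_n)\rangle$ in $\mathcal S_1$ with $\|\varsigma_n(f)-f\|\le\varepsilon2^{-n-1}\|f\|$. Take $K_n=a_nP^\perp b_{n-1}^{\mathsf T}$ with $b_0=1$, and $X_n=P$. The signals $\tilde u_n=b_n^{\mathsf T}u_n$ satisfy $\tilde u_n=\varsigma_n(P^\perp\tilde u_{n-1})$, so
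$$\|\tilde u_n-f\|\le\|\tilde u_{n-1}-f\|+\|\varsigma_n(f)-f\| .$$
Thus $W_N(f)\ge(1-\varepsilon/2)^2\|f\|^2\ge(1-\varepsilon)\|f\|^2$ for all $N$. Completion to a Parseval network preserves this bound.

*Statement ii).* Sufficiency follows from equality in (3) and statement i). In the scalar case, a continuous map with $|\rho(t)|=|t|$ is $\pm t$ or $\pm|t|$, and $\kappa_0<1$ excludes $\pm t$.

For necessity, suppose that one of the two conditions fails. We claim that for all $\varepsilon>0$ and $R\ge\delta$ there are a Parseval network and an input $f\ne0$, with bounded spectrum outside $B_R$, such that $|||\Phi(f)|||\le\varepsilon\|f\|$. If $\kappa_0=1$, this follows from i) and (3).

Suppose instead that $|\rho(z_0)|<|z_0|$ for some $z_0$. Put $\xi_0=2|z_0|/\varepsilon\in\mathbb R$. As long as $|\xi_{n-1}|\ge|z_0|$, choose a linear isometry $O_n$ into some $(\mathbb R^m)^{J_n}$ such that the first block of $O_n\xi_{n-1}$ is $z_0$. Set $\xi_n=\rho(O_n\xi_{n-1})$. Each step lowers $|\xi_n|^2$ by at least $|z_0|^2-|\rho(z_0)|^2$, so $|\xi_N|<|z_0|$ for some $N$.

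Consider the Parseval network $K_n=O_nP^\perp$, $X_n=P$, with arbitrary isometries $O_n$ for $n>N$. Take $f=\xi_0\mathbb 1_{B_r}$. As $r\to0$, we have $\|P\mathbb 1_{B_r}\|=o(\|\mathbb 1_{B_r}\|)$. Induction then gives $\|u_n-\xi_n\mathbb 1_{B_r}\|=o(\|f\|)$ for $n\le N$. The features of layers $n<N$ therefore have norm $o(\|f\|)$. The remaining features have total energy at most $W_N(f)\le(\varepsilon/2+o(1))^2\|f\|^2$.

For small $r$, all but an arbitrarily small fraction of the energy of $f$ lies in a bounded annulus outside $B_R$. Since $\Phi$ is non-expansive, projecting $f$ onto that annulus proves the claim.

Now apply the claim successively with $\varepsilon=1/i$, $i\geq1$, choosing the inputs $f_i$ with spectra in disjoint annuli. Enlarge these annuli to a partition of $\mathbb R^d$ into symmetric sets, with spectral projections $\Pi_i$. Run all the networks in parallel, feeding $\Pi_if$ to the $i$-th. The result is a single Parseval network that satisfies Assumption 1 and has $|||\Phi(f_i)|||\le\|f_i\|/i$ for all $i$. It does not conserve energy.

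*Statement iii).* Let $\Phi(f)=0$. Assumption 1 gives $Pf=0$ and $Pu_1=0$, so $\phi*v_1=0$ and $\phi*u_1=0$. If $Y$ has density $\phi$, then $Z=v_{1,q}(Y)$ satisfies $\mathbb EZ=0$ and $\mathbb E\rho(Z)=0$. By hypothesis $Z=0$. As $\phi>0$ almost everywhere, $v_1=0$. Thus $\|f\|^2=\|v_1\|^2+\|X_1f\|^2=0$.

Let $\rho$ be odd. It suffices to find $f\in L^2(\mathbb R^d)\setminus\{0\}$ with values in $\{-1,0,1\}$ and $Pf=0$. Indeed, in any network with $K_n=O_nP^\perp$, isometries $O_n$, and $X_n=P$, oddness makes each $u_n$ a constant vector times $f$. Hence $\Phi(f)=0$.

After a dilation and multiplication by $\mathbb 1_{[0,1]^{d-1}}$ in the other variables, it is enough to treat $d=1$ and $\delta=1/4$. We adapt Kargaev's construction [14]. For a real sequence $a\in\ell^1(\mathbb Z)$ with $\|a\|_{\ell^1}<1/2$, let $f$ equal $\operatorname{sign}(a_n)$ between $n$ and $n+a_n$, and zero elsewhere. Then
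$$\widehat f(\omega)=\sum_ne^{-2\pi in\omega}\int_0^{a_n}e^{-2\pi ix\omega}dx .$$
Let $\eta$ be real, smooth, even, supported in $(-\frac12,\frac12)$, and equal to $1$ on $[-\frac14,\frac14]$. Define the sequence $F(a)$ by
$$\sum_nF(a)_ne^{-2\pi in\omega}=\eta(\omega)\sum_ne^{-2\pi in\omega}\int_0^{a_n}\big(e^{-2\pi ix\omega}-1\big)dx,\qquad|\omega|\le\tfrac12 .$$
For $|x|\le1$, the function $\eta(\omega)(e^{-2\pi ix\omega}-1)$ has $C^2$ norm at most $C|x|$. Its Fourier coefficients are therefore real with $\ell^1$ norm at most $C|x|$. So $F(a)$ is real, $F(0)=0$, and
$$\|F(a)-F(a')\|_{\ell^1}\le C\max\{\|a\|_{\ell^1},\|a'\|_{\ell^1}\}\,\|a-a'\|_{\ell^1}.$$
Choose a small real $b\in\ell^1\setminus\{0\}$ whose Fourier series vanishes on $[-\frac14,\frac14]$. The contraction principle yields a small solution of $a=b-F(a)$, which is necessarily non-zero. On $[-\frac14,\frac14]$ we then have $\widehat f(\omega)=\sum_nb_ne^{-2\pi in\omega}=0$. ∎

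## Appendix F. Proofs of Corollaries 1 and 2

For $L$-band-limited $f$, bound (6) reads
$$W_N(f)\le C_d\,(1+L^2/\delta^2)(\gamma N)^{-2/d}\|f\|^2 .$$
This gives the first assertion of Corollary 1. The second follows from equality in (3). The third follows from Lemma 2 a), (13), and Proposition 2.

For Corollary 2, put $F^2=\|X_1f\|^2+\|X_2u_1\|^2$ and $w=(|v_{1,q}|)_q$. The identity $(1-\alpha)|t|=2\sigma_\alpha(t)-(1+\alpha)t$ and Assumption 1 give
$$(1-\alpha)\|\phi*w\|\le2\|\phi*u_1\|+2\|\phi*v_1\|\le4F/\sqrt\beta .$$
Since $v_1$ is $L$-band-limited, $\|T_hw-w\|\le2\pi L|h|\,\|v_1\|$. Applying (8) with $r=1/(2\pi L)$ gives $\|\phi*w\|^2\ge c_d(\delta/L)^d\|v_1\|^2$. The claim now follows from $\|f\|^2=\|v_1\|^2+\|X_1f\|^2$. ∎
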